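\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\spann}{\mathrm{span_F}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\avg}{avg}

\title{Linear-Time Fr\'echet Decomposition\\ with Any Constant Number of Base Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ time series of complexity $m$, the Fr\'echet decomposition problem asks for $k$ base curves of complexity $l$ whose Fr\'echet span minimizes the sum of distances to the input. Driemel, H\"ockendorff, Psarros and Sohler gave a $(1+\eps)$-approximation for $k=1$ that runs in $\tilde O(n^2+nm)$ time. We give deterministic $(1+\eps)$-approximations for all constants $k$, $l$ and $\eps$. For integer entries of absolute value at most $U$ the running time is $O(nm)+(\log U)^{O(1)}$. For arbitrary real entries it is $O(nm)+n^{O(kl)}$, and $O(nm)$ if $k=1$. We then show that the dependence on $U$ cannot be removed. Already for $l=3$, approximation within any factor below $2^n$ is W[1]-hard in $k$, and under the Exponential Time Hypothesis the exponent of the running time cannot be $o(k)$.
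\end{abstract}

\section{Introduction}

Principal component analysis explains a collection of signals as linear combinations of a few common components. It assumes that a component occurs at the same times in every signal. Driemel, H\"ockendorff, Psarros and Sohler~\cite{DHPS26} proposed a version without this assumption. Each of $k$ base curves may be scaled and warped separately before the curves are added, and the series obtained in this way form the Fr\'echet span $\spann(B)$ of the base curves $B$. For a set $P$ of time series, the goal is to minimize
\[
\cost(P,B)=\sum_{x\in P}d_F(x,\spann(B)),
\]
where $d_F$ is the discrete Fr\'echet distance.

Their approximation scheme handles one base curve. In that case the weight of the curve is bounded in terms of the input, so a small change of the curve causes a small change of the cost. This fails for two curves. Two almost equal curves can be subtracted with arbitrarily large weights, and the cost is not even continuous. In this paper we give approximation schemes for every constant number of base curves, together with a lower bound.

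\subsection{Related work}

For constant $l$ and $\eps$, Driemel et al.~\cite{DHPS26} obtain a $(1+\eps)$-approximation for $k=1$ in $\tilde O(n^2+nm)$ time. For constant $k\ge2$ they require that the base curves come from a given finite set, and they show that choosing the curves greedily has unbounded approximation ratio. We know of no earlier approximation algorithm for unrestricted base curves when $k\geq 2$. Their running times rely on a complexity reduction that takes $O(m\log^2m)$ time per series and was developed for $(k,l)$-median clustering~\cite{DHPS25,DHPSY26}.

Since a Fr\'echet span is a union of linear subspaces, the problem is related to projective clustering. There, Har-Peled~\cite{HP04} ruled out small coresets for real inputs, and Edwards and Varadarajan~\cite{EV05} constructed them for integer inputs under the maximum distance. Varadarajan and Xiao~\cite{VX12} derived a randomized near-linear time algorithm for sums of distances, and Tukan et al.~\cite{TWZBF22} improved the dependence on the dimension. In our problem the subspaces cannot be chosen independently, because all of them are determined by the same $k$ curves.

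\subsection{Results \& High Level Approach}

For constant $k$, $l$ and $\eps$ we obtain deterministic $(1+\eps)$-approximation algorithms with running time
\begin{itemize}
\item $O(nm)$ for $k=1$ and real entries (Theorem~\ref{thm:one}),
\item $O(nm)+n^{O(kl)}$ for any $k$ and real entries (Theorem~\ref{thm:real}), and
\item $O(nm)+(\log U)^{O(1)}$ for any $k$ and entries in $\{-U,\dots,U\}$ (Theorem~\ref{thm:main}).
\end{itemize}
The last bound is our main result. It is linear in the input size whenever $U\le 2^{(nm)^{o(1)}}$. The hidden constants, including the exponent of $\log U$, depend on $k,l,\eps$ and are large.

One would like to have linear time for every $k$ with no condition on the entries. Theorem~\ref{thm:hard} and Corollary~\ref{cor:hard} rule this out under standard assumptions, even for $l=3$ and exponentially large approximation factors. They also show that the exponent $O(kl)$ has the optimal order for $l=3$. The lower bound concerns growing $k$. It leaves open whether a particular small value, such as $k=2$, admits linear time on real inputs.

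In Section~\ref{sec:reduction} we summarize each series by constantly many of its entries, using a linear-time version of the profiles of~\cite{DHPS25}. The projection distance then becomes a minimum of constantly many seminorms of the summary. Section~\ref{sec:one} treats $k=1$. We keep the normalization and the final grid search of~\cite{DHPS26}, and replace the quadratic first phase by weighted quantiles.

In Section~\ref{sec:general} we round the distances instead of the base curves, which avoids the discontinuity and gives a semialgebraic problem in $kl+1$ variables. For integer inputs we solve this problem on a coreset whose size is independent of $n$ and $m$. The coreset adapts the recursion of Edwards and Varadarajan~\cite{EV05}. We take its pivots from constant-size approximations of range spaces, so that it handles sums deterministically and in linear time.

Section~\ref{sec:hard} gives a reduction from Clique. The input forces $tt'\approx\delta$ for pairs of small parameters $t,t'$ of the base curves, and the order of magnitude of $t$ encodes a vertex.

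\section{Preliminaries}

A time series of complexity $m$ is a vector in $\RR^m$. An \emph{expansion} of a series replaces every entry by one or more consecutive copies. The discrete Fr\'echet distance $d_F(x,y)$ is the minimum of $\|\hat x-\hat y\|_\infty$ over expansions $\hat x,\hat y$ of equal length. Such a pair defines a \emph{traversal}, which \emph{matches} the entries that are copied to the same position. The function $d_F$ is a pseudometric and satisfies
\begin{equation}\label{eq:norm}
d_F(x,y)\ge\big|\|x\|_\infty-\|y\|_\infty\big|.
\end{equation}

For $B=(b_1,\dots,b_k)\in(\RR^l)^k$, the \emph{Fr\'echet span} $\spann(B)$ consists of all sums $\sum_jw_j\hat b_j$, where $w\in\RR^k$ and the $\hat b_j$ are expansions of the $b_j$ of equal length. Scaling a base curve by a nonzero number does not change the span.

Let $L=k(l-1)+1$, and let $\mathcal T$ be the finite set of ways to expand $k$ series of complexity $l$ to length $L$. For $\tau\in\mathcal T$, let $V_\tau(B)\subseteq\RR^L$ be the linear span of the $k$ expansions.

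\begin{observation}\label{obs:span}
$d_F(x,\spann(B))=\min_{\tau\in\mathcal T}\min_{y\in V_\tau(B)}d_F(x,y)$.
\end{observation}
\begin{proof}
A choice of $k$ expansions is a sequence of index tuples in $[l]^k$. After deleting repetitions, the sum of the indices increases strictly from $k$ to $kl$, so at most $L$ tuples remain. Repeat the last one to get exactly $L$. These operations preserve Fr\'echet distances. The inner minimum exists by continuity and~\eqref{eq:norm}.
\end{proof}

\paragraph{Models of computation.} For real inputs we use the real RAM, including roots of polynomials of constant degree. For entries in $\{-U,\dots,U\}$, with $U\ge4$, we use the word RAM with $\Omega(\log(nmU))$ bits per word. There the bit length of a word can be computed in constant time~\cite{FW93}. Except in Section~\ref{sec:hard} and the appendix, $k$, $l$ and $\eps\in(0,1)$ are constants.

\paragraph{Range spaces.} Fix constants $D,K,H$. A \emph{range} is a union of at most $K$ subsets of $\RR^D$, each defined by at most $H$ weak linear inequalities. An \emph{$\eta$-approximation} of a finite multiset $S\subset\RR^D$ is a nonempty $A\subseteq S$ such that, for every range, the fractions of $A$ and of $S$ in the range differ by at most $\eta$. The subsets of $S$ cut out by ranges can be listed in polynomial time, so the following result applies.

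\begin{theorem}[\cite{Mat95,CM96}]\label{thm:approx}
For constant $\eta>0$, an $\eta$-approximation of $S$ of constant size can be computed deterministically in $O(|S|)$ time.
\end{theorem}

\paragraph{Semialgebraic sets.} We use quantifier elimination and sampling in the following form.

\begin{theorem}[\cite{Ren92,BPR96}]\label{thm:qe}
Let $p$ be a constant. Let $\Phi(B,R)$ be a polynomial-time computable Boolean function of the signs of $s$ polynomials of constant degree in $(B,R)\in\RR^p\times\RR$. With $s^{O(p)}$ operations one can
\begin{enumerate}
\item write $\{R:\exists B\ \Phi(B,R)\}$ as a union of points and intervals, and
\item for given $R$, compute a point $B$ for every realizable sign vector.
\end{enumerate}
If the coefficients and $R$ are rationals of bit length $\lambda$, then the bit complexity is $(s\lambda)^{O(p)}$ and the output consists of algebraic numbers of constant degree.
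\end{theorem}

\section{Problem statement}

\begin{problem}[Fr\'echet Decomposition~\cite{DHPS26}]
Given a multiset $P\subset\RR^m$ of $n$ time series and integers $k,l\ge1$, minimize $\cost(P,B)$ over $B\in(\RR^l)^k$.
\end{problem}

We write $\OPT$ for the infimum of the cost. It need not be attained. Let $k=l=2$ and $P=\{(0,1,0),(0,1,2),(1,1,1)\}$. The curves $(0,1)$ and $(\eta,\eta+1)$ have cost at most $2\eta$ for every $\eta>0$. A solution of cost zero would consist of two nonconstant curves, which we can scale to $(\beta_j,\beta_j+1)$. The first two series would force $\beta_1-\beta_2=\beta_1+\beta_2=0$. Then every element of the span starts with $0$, and the third series has positive cost.

Accordingly, an \emph{$\alpha$-approximation algorithm} returns $B$ with $\cost(P,B)\le\alpha\OPT$ if $\OPT>0$, and this $B$ must be rational if the input is. If $\OPT=0$, it reports this fact and returns a solution of cost zero, possibly with algebraic entries, if one exists.

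\section{Complexity reduction in linear time}\label{sec:reduction}

The next lemma uses the profiles of~\cite{DHPS25}. To get linear time we choose the values by farthest-point traversal~\cite{Gon85}, so that no simplification has to be computed.

Let $D=L\lceil2/\eps\rceil$. A \emph{profile} is a map $\pi:[L]\times\{-,+\}\to[D]$. For a nonempty set $\Pi$ of profiles and $z\in\RR^D$ define
\[
\rho_{\pi,\tau,B}(z)=\min_{y\in V_\tau(B)}\ \max_{j\in[L],\,\pm}|z_{\pi(j,\pm)}-y_j|,
\qquad
f_\Pi(z,B)=\min_{\pi\in\Pi,\ \tau\in\mathcal T}\rho_{\pi,\tau,B}(z).
\]

\begin{lemma}\label{lem:summary}
Given $x\in\RR^m$, one can compute in $O(m)$ time a vector $z\in\RR^D$ of entries of $x$, a series $x'\in\{z_1,\dots,z_D\}^m$ and a set $\Pi$ of profiles such that, for all $B$,
\[
f_\Pi(z,B)=d_F(x',\spann(B))\in[1-\eps,1+\eps]\cdot d_F(x,\spann(B)).
\]
\end{lemma}
\begin{proof}
Let $z_1=x_1$, and let $z_{s+1}$ be an entry of $x$ farthest from $\{z_1,\dots,z_s\}$. Let $r$ be the distance from $z_{D+1}$ to $\{z_1,\dots,z_D\}$. Obtain $x'$ by rounding each entry to the nearest of $z_1,\dots,z_D$. Then $\|x-x'\|_\infty\le r$, and $z_1,\dots,z_{D+1}$ have pairwise distances at least $r$.

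For any $y\in\RR^L$, the entries of $x$ are covered by $L$ intervals of length $2d_F(x,y)$. One of them contains at least $\lceil2/\eps\rceil+1$ of the numbers $z_1,\dots,z_{D+1}$. Hence $|d_F(x',y)-d_F(x,y)|\le r\le\eps d_F(x,y)$.

Put $\pi$ into $\Pi$ if some traversal of $[m]\times[L]$ satisfies $z_{\pi(j,-)}\le x'_i\le z_{\pi(j,+)}$ for all matched pairs $(i,j)$. For each of the constantly many profiles this is a reachability test in an $m\times L$ grid. We have
\[
d_F(x',y)=\min_{\pi\in\Pi}\max_{j,\pm}|z_{\pi(j,\pm)}-y_j|.
\]
The inequality ``$\le$'' follows from the definition of $\Pi$. For ``$\ge$'', take the smallest and the largest value matched to each $y_j$ in an optimal traversal. Observation~\ref{obs:span} completes the proof.
\end{proof}

We call $z$ the \emph{summary} and $\Pi$ the \emph{type} of $x$, and write $f_x(B)=f_\Pi(z,B)$. There are constantly many types. The value $f_x(B)$ can be computed in constant time by linear programming.

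\section{$(1+\eps)$-approximation for a single base curve}\label{sec:one}

\begin{theorem}\label{thm:one}
For $k=1$ and real inputs, there is a deterministic $(1+\eps)$-approximation algorithm with running time $O(nm)$.
\end{theorem}
\begin{proof}
After rescaling $\eps$, we may replace every $x$ by the series $x'$ of Lemma~\ref{lem:summary}. The cost of a curve can then be evaluated in $O(n)$ time. Discard all zero series and let $X=\sum_x\|x\|_\infty$. We may assume $X>0$.

Let $\|b^*\|_\infty=1$, let $w_x$ be an optimal weight for $x$, and put $r_x=d_F(x,w_xb^*)\le\|x\|_\infty$. By~\eqref{eq:norm}, $\big||w_x|-\|x\|_\infty\big|\le r_x$. In particular $|w_x|\le2\|x\|_\infty$, so every $b\in\RR^l$ satisfies
\begin{equation}\label{eq:lip}
\cost(P,b)\le\cost(P,b^*)+2X\|b-b^*\|_\infty .
\end{equation}
Thus the optimum is attained on the unit sphere, and we let $b^*$ be optimal.

The triangle inequality gives $d_F(\pm x/\|x\|_\infty,b^*)\le2r_x/\|x\|_\infty$ for one of the two signs. By Markov's inequality, the series for which this bound is at most $4\OPT/X$ have total norm at least $X/2$. For each $x$ with summary $z$, give mass $\|x\|_\infty$ to each of the $2D$ numbers $\pm z_i/\|x\|_\infty$. The total mass is $2DX$, and each interval $[b_j^*-4\OPT/X,\,b_j^*+4\OPT/X]$ has mass at least $X/2$.

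For $s\in[4D]$, let $c_s$ be the least number for which $(-\infty,c_s]$ has mass at least $sX/2$. Weighted selection finds $C=\{c_1,\dots,c_{4D}\}$ in $O(n)$ time. This set meets every closed interval of mass at least $X/2$. So some curve in $C^l$ is within $4\OPT/X$ of $b^*$ in every entry. By~\eqref{eq:lip}, the least cost $\Delta$ of a curve in $C^l$ satisfies $\OPT\le\Delta\le9\OPT$. Now let
\[
C'=\Big\{c+\frac{i\eps\Delta}{18X}\ :\ c\in C,\ i\in\ZZ,\ |i|\le\lceil72/\eps\rceil\Big\}.
\]
Some curve in $(C')^l$ is within $\eps\Delta/(18X)$ of $b^*$ in every entry, and by~\eqref{eq:lip} it costs at most $(1+\eps)\OPT$. We return the best of these constantly many curves.
\end{proof}

\section{$(1+\eps)$-approximation for $k$ base curves}\label{sec:general}

\subsection{Real inputs}

\begin{lemma}\label{lem:small}
Given the summaries and types of $s\ge2$ series $x_1,\dots,x_s$ and weights $\omega_i>0$, a $(1+\eps)^2$-approximation for minimizing $\varphi(B)=\sum_i\omega_if_{x_i}(B)$ can be computed with $s^{O(kl)}$ operations. For rational data of bit length $\lambda$, the bit complexity is $(s\lambda)^{O(kl)}$.
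\end{lemma}
\begin{proof}
Let $\varphi^*=\inf\varphi$ and $q=\lceil s/\eps\rceil$. For $R>0$ put
\[
c_i(B,R)=\big|\{j\in[q]:\ \omega_if_{x_i}(B)\ge jR/q\}\big|.
\]
Let $\Phi(B,R)$ state that $R>0$ and $\sum_ic_i(B,R)<q$. If $\varphi(B)<R$, then $\Phi$ holds. Conversely, if $\Phi$ holds, then every $c_i$ is less than $q$. This gives $\omega_if_{x_i}(B)<(c_i+1)R/q$, and therefore $\varphi(B)<(1+\eps)R$. It follows that $R_0=\inf\{R:\exists B\ \Phi(B,R)\}$ satisfies
\[
\varphi^*/(1+\eps)\le R_0\le\varphi^* .
\]

For each type $\Pi$, the condition $f_\Pi(z,B)<r$ is a fixed first-order formula in $(z,B,r)$. By the Tarski--Seidenberg theorem it is equivalent to a fixed quantifier-free formula with integer coefficients. Hence $\Phi$ is determined by the signs of $O(sq)$ polynomials of constant degree, and Theorem~\ref{thm:qe} computes $R_0$.

Suppose that $R_0>0$, and choose $R\in(R_0,(1+\eps)R_0]$. Since $\Phi$ is monotone in $R$, one of the sample points of Theorem~\ref{thm:qe} satisfies $\Phi(B,R)$. It has $\varphi(B)<(1+\eps)^2\varphi^*$.

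For rational data we take a rational $R$ and make $B$ rational as follows. Each $f_{x_i}$ is an infimum of continuous functions of $B$, so $\{B:\Phi(B,R)\}$ is open. It therefore contains a point, and hence a sample point, at which none of the nonzero polynomials in $B$ vanishes. Their values at this sample point are nonzero algebraic numbers of constant degree and polynomial bit length. So their absolute values are at least $2^{-\mathrm{poly}(s\lambda)}$, and rounding the point to polynomially many bits preserves all signs.

If $R_0=0$, then $\varphi^*=0$. The condition $f_\Pi(z,B)=0$ is also a fixed first-order formula, so Theorem~\ref{thm:qe} finds a zero of $\varphi$ if there is one.
\end{proof}

If $\varphi^*=0$ is not attained, the same procedure with any $R>0$ returns a solution of value below $(1+\eps)R$. Applying Lemmas~\ref{lem:summary} and~\ref{lem:small} with unit weights and rescaling $\eps$ gives the following.

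\begin{theorem}\label{thm:real}
For all constants $k,l,\eps$ and real inputs, there is a deterministic $(1+\eps)$-approximation algorithm with running time $O(nm)+n^{O(kl)}$. The constant in the exponent is absolute.
\end{theorem}

\subsection{Integer inputs}

Let $K=D^{2L}|\mathcal T|$ and $H=(4L)^{2^k}$. Let $\mathcal F$ be the class of functions $F=\min(\rho_1,\dots,\rho_K)$ on $\RR^D$, where each $\rho_t$ is a seminorm whose sublevel sets are defined by at most $H$ linear inequalities. The sets $\{z:F(z)\le r\}$ are then ranges.

\begin{observation}\label{obs:class}
For every type $\Pi$ and every $B$, the function $f_\Pi(\cdot,B)$ belongs to $\mathcal F$.
\end{observation}
\begin{proof}
The function $\rho_{\pi,\tau,B}$ is the $\ell_\infty$ distance from a linear image of $z$ to a subspace, so it is a seminorm. Each sublevel set is the projection of a polyhedron given by $4L$ inequalities in $z$ and the $k$ weights. Fourier--Motzkin elimination of the weights leaves at most $H$ inequalities.
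\end{proof}

We will partition the summaries so that, for all $F\in\mathcal F$ at once, replacing each value by the maximum in its group increases the sum by at most a constant factor.

Let $Q$ be a list of linearly independent points of $\{-U,\dots,U\}^D$, and let $z$ be another point of this grid. The Gram determinant of $(Q,z)$ is an integer between $0$ and $(DU^2)^D$. It equals the Gram determinant of $Q$ times the squared Euclidean distance from $z$ to the linear span $\lin Q$. We call its bit length the \emph{$Q$-class} of $z$, where $0$ has length $0$. There are $O(\log U)$ classes. Two points of the same class either both lie in $\lin Q$, or their distances to $\lin Q$ are within a factor of $2$.

\begin{algorithm}[ht]
\caption{\label{alg:split}}
\begin{algorithmic}[1]
\Procedure{Split}{$S,Q_1,\dots,Q_K$}
\State create a node $\nu$ with $S_\nu=S$
\If{$S\subseteq\lin Q_t$ for some $t$} \Return \EndIf
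\State $A_\nu\gets$ a $\frac13$-approximation of $S$ \Comment{Theorem~\ref{thm:approx}}
\For{each $v\in A_\nu$ and $t\in[K]$}
\State $Q'\gets Q_t$ with $v$ appended
\For{each nonempty $Q'$-class $S'$ of $S$}
\State \Call{Split}{$S',Q_1,\dots,Q_{t-1},Q',Q_{t+1},\dots,Q_K$}
\EndFor
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

Given a multiset $Z\subseteq\{-U,\dots,U\}^D$, we split it into its classes for the empty list and run Algorithm~\ref{alg:split} on each class, with all lists empty. In every call and for every $t$, all points of $S$ have the same $Q_t$-class. So if a call does not return immediately, no point of $S$ lies in any $\lin Q_t$. The lists therefore stay linearly independent, and the recursion has depth at most $KD$.

Let $a$ be the constant bound on $|A_\nu|$. Each point lies in at most $c_0=\sum_{i=0}^{KD}(aK)^i$ of the sets $S_\nu$. There are $(\log U)^{O(1)}$ nodes, and the total time is $O(|Z|)+(\log U)^{O(1)}$. We write $\avg_SF$ for the mean of $F$ on $S$.

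\begin{lemma}\label{lem:path}
For all $F\in\mathcal F$ and $z\in Z$ we have $F(z)\le2\cdot3^D\max_{\nu:\,z\in S_\nu}\avg_{S_\nu}F$.
\end{lemma}
\begin{proof}
Let $F=\min_t\rho_t$, and let $\sigma$ be the maximum in the statement. We follow a path of nodes that contain $z$, starting at a root. At an inner node $\nu$, at least half of $S_\nu$ lies in the range $\{F\le2\sigma\}$. Hence there are $v\in A_\nu$ and $t$ with $\rho_t(v)\le2\sigma$. We move to the child for $(v,t)$ that contains $z$. At the leaf, $z\in\lin Q_t$ for some list $Q_t=(v_1,\dots,v_s)$, and $\rho_t(v_i)\le2\sigma$ for all $i$.

Let $e_1,\dots,e_s$ be the Gram--Schmidt basis of this list. Then $d_i=\langle v_i,e_i\rangle>0$ is the distance from $v_i$ to $\lin(v_1,\dots,v_{i-1})$. The node at which $v_i$ was appended contains $z,v_i,\dots,v_s$, so these points have the same $(v_1,\dots,v_{i-1})$-class. Thus $|\langle u,e_i\rangle|\le2d_i$ for $u\in\{z,v_{i+1},\dots,v_s\}$.

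Write $z=\sum_j\alpha_jv_j$. Taking the inner product with $e_i$ gives $|\alpha_i|\le2(1+\sum_{j>i}|\alpha_j|)$. By downward induction, $1+\sum_j|\alpha_j|\le3^s$. Therefore $F(z)\le\rho_t(z)\le3^D\cdot2\sigma$.
\end{proof}

\begin{lemma}\label{lem:partition}
In $O(|Z|)+(\log U)^{O(1)}$ time one can partition $Z$ into $(\log U)^{O(1)}$ groups such that, with $c_1=2\cdot3^Dc_0$, every $F\in\mathcal F$ satisfies
\[
\sum_{\text{groups }G}|G|\max_{z\in G}F(z)\le c_1\sum_{z\in Z}F(z).
\]
\end{lemma}
\begin{proof}
Put two points in the same group if they lie in the same nodes. A group is described by at most $c_0$ node names. This bounds the number of groups and allows us to form them by radix sort. By Lemma~\ref{lem:path}, the left-hand side is at most
\[
2\cdot3^D\sum_{z\in Z}\ \sum_{\nu:\,z\in S_\nu}\avg_{S_\nu}F
=2\cdot3^D\sum_\nu\sum_{z\in S_\nu}F(z)\le c_1\sum_{z\in Z}F(z).\qedhere
\]
\end{proof}

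We now replace each group by a small subset, as in Chen's coreset construction for $k$-median~\cite{Che09}.

\begin{lemma}[coreset]\label{lem:coreset}
For $P\subseteq\{-U,\dots,U\}^m$, one can compute in $O(nm)+(\log U)^{O(1)}$ time a set $P'\subseteq P$ of size $(\log U)^{O(1)}$ and positive rational weights $\omega_x$ of $O(\log n)$ bits such that, for all $B$,
\[
\Big|\sum_{x\in P'}\omega_xf_x(B)-\sum_{x\in P}f_x(B)\Big|\le\eps\sum_{x\in P}f_x(B).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:summary} and treat each type separately. The summaries lie in $\{-U,\dots,U\}^D$, and we partition them by Lemma~\ref{lem:partition}. From each group $G$ keep an $(\eps/c_1)$-approximation $A_G$, and give its elements weight $|G|/|A_G|$. Let $F\in\mathcal F$. The mean of $F$ on $G$, or on $A_G$, is the integral over $0\le r\le\max_GF$ of the fraction of points with $F>r$. Hence
\[
|\avg_{A_G}F-\avg_GF|\le\frac{\eps}{c_1}\max_GF .
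\]
Multiply by $|G|$, sum over the groups, and use Lemma~\ref{lem:partition} and Observation~\ref{obs:class}.
\end{proof}

\begin{theorem}\label{thm:main}
For all constants $k,l,\eps$ there is a deterministic $(1+\eps)$-approximation algorithm for the Fr\'echet decomposition problem that runs in $O(nm)+(\log U)^{O(1)}$ time on $n$ time series in $\{-U,\dots,U\}^m$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:small} to the coreset of Lemma~\ref{lem:coreset}. Its objective satisfies
\[
(1-\eps)^2\cost(P,B)\le\varphi(B)\le(1+\eps)^2\cost(P,B)\quad\text{for all }B.
\]
So the approximation factor is $(1+\eps)^4/(1-\eps)^2$, and we rescale $\eps$. Lemma~\ref{lem:small} takes $(\log n+\log U)^{O(1)}$ time, which is $O(n)+(\log U)^{O(1)}$.
\end{proof}

\section{Hardness for unbounded entries}\label{sec:hard}

We are given a graph on $[N]$ and an integer $2\le\kappa\le N$, and we want to decide whether it has a $\kappa$-clique. In this section all hidden constants are absolute, and $N$ is sufficiently large. We construct an instance with $l=3$ and $k=8\kappa+8$, whose time series we call \emph{tests}. As in Chan's reduction to covering by boxes~\cite{Cha10}, each nonadjacent pair of vertices will exclude a box of parameter values. Missing proofs of this section are in Appendix~\ref{app:hard}.

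\subsection{Construction}

We say that the curve $(\beta,\beta+1,\beta+1-\gamma)$ has \emph{offset} $\beta$ and \emph{gain} $\gamma$. Its increments are $1$ and $-\gamma$. We identify $[k]$ with the following \emph{roles}:
\begin{itemize}
\item \emph{variables} $p_i,q_i$ and \emph{multipliers} $a_i,a_{i0},a_{i1},a_{i2}$ for $i\in[\kappa]$;
\item \emph{selectors} $s_1,\dots,s_4$;
\item a \emph{copy} $j^\circ$ of every variable and selector $j$. We call $j$ and $j^\circ$ \emph{twins}.
\end{itemize}
A \emph{swap} is a permutation of $[k]$ that exchanges some pairs of twins and fixes all other roles. Every role has a nominal gain $g_j\in[2,3]$ that is a multiple of $1/k$. Two roles have the same nominal gain exactly if they are twins. The nominal offset $o_j$ is $1$ for variables, $-1$ for selectors, $-1/100$ for the roles $a_{i1}$, and $0$ otherwise.

Let $n$ be the number of tests listed below, counted with multiplicity. It depends only on the graph and on $\kappa$. Put
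\[
\mu=100k,\qquad\Lambda=4^n,\qquad\delta=\Lambda^{-3N-3},\qquad W=\Lambda^{3N+4}.
\]

We specify a test by its first entry and its increments. The \emph{block} of role $j$ with height $u$ is the pair of increments $(u,-g_ju)$. For $h\in\RR_{\ge0}^k$ and $J\subseteq[k]$, the \emph{block sequence} of $J$ lists the blocks of the roles $j\in J$, with heights $h_j+10\mu$, in order of nonincreasing height. We use two families of tests.
\begin{itemize}
\item $T(h,c)$ has first entry $c+10\mu\sum_jo_j$. Its increments are the block sequence of $[k]$.
\item $T_{a,a'}(h,c)$ is defined for multipliers $a\ne a'$ and $h\in[0,3W]^k$ supported on variables. Let $J=[k]\setminus\{a,a'\}$. The first entry is $c+\mu o_{a'}+10\mu\sum_{j\in J}o_j$. The increments are
\[
100W,\quad\mu,\quad-(100Wg_a+\mu)g_{a'},
\]
followed by the block sequence of $J$.
\end{itemize}
For curves with offsets $\beta_j$ and gains $\gamma_j$, the \emph{residuals} of these tests under a swap $\sigma$ are, respectively,
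\[
\sum_jh_j\beta_{\sigma(j)}-c
\qquad\text{and}\qquad
100W(\beta_a+\gamma_a\beta_{a'})+\sum_jh_j\beta_{\sigma(j)}-c .
\]
We will see that a test requires its residual to be small under some swap. Let $e_j$ be the $j$-th unit vector. The instance consists of the following tests.

\paragraph{(A) Gains.} We include $T(0,0)$ and a test $T^\uparrow$. The latter has first entry $10\mu\sum_j100^jo_j$, and its increments are the blocks of $j=1,\dots,k$ in this order, with heights $10\mu\cdot100^j$.

\paragraph{(B) Offsets.} We include $T(\Lambda^2h,\Lambda^2\langle h,o\rangle)$ for every $h=e_j$ and every $h=e_j+e_{j^\circ}$. We also include $T(We_j,Wo_j)$ for every selector and every copy $j$.

\paragraph{(C) Products.} For $i\in[\kappa]$, write $a=a_i$, $a_{(r)}=a_{ir}$ and $g=g_a$. We include
\[
\begin{array}{ll}
T_{a_{(0)},a}(0,0),&T_{a,a_{(0)}}(0,0),\\
T_{a_{(1)},a}(0,-W),&T_{a,a_{(1)}}(We_{p_i},(1-g)W),\\
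T_{a_{(2)},a}(We_{q_i},W),\qquad&T_{a,a_{(2)}}(gWe_{q_i},(g-\delta)W).
\end{array}
\]
Put $t_i=\beta_{p_i}-1$ and $t_i'=\beta_{q_i}-1$. Under the identity swap, the residuals in row $r\in\{0,1,2\}$ are $W$ times
\begin{equation}\label{eq:product}
100(\beta_{a_{(r)}}+\gamma_{a_{(r)}}\beta_a)+\xi_r
\qquad\text{and}\qquad
100(\beta_a+\gamma_a\beta_{a_{(r)}})+\zeta_r,
\end{equation}
where $(\xi_0,\zeta_0)=(0,0)$, $(\xi_1,\zeta_1)=(1,g+t_i)$ and $(\xi_2,\zeta_2)=(t_i',gt_i'+\delta)$.

\paragraph{(D) Nonedges.} Let $i<i'$ be in $[\kappa]$, and let $(v,v')\in[N]^2$ be nonadjacent, where $v=v'$ is allowed. Put $(j_1,\dots,j_4)=(p_i,q_i,p_{i'},q_{i'})$ and
\[
(\omega_0,\dots,\omega_4)=\big(\Lambda,\ \Lambda^{3v+2},\ \Lambda^{3(N+1-v)+2},\ \Lambda^{3v'+2},\ \Lambda^{3(N+1-v')+2}\big).
\]
For every $(u_0,\dots,u_4)$ in the grid $\prod_{r=0}^4\{\omega_r,2\omega_r,\dots,257\omega_r\}$ we include
\[
T\Big(\sum_{r=1}^4\big(u_re_{j_r}+(u_0+u_r)e_{s_r}\big),\ -u_0\Big).
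\]
Let $\alpha_r,\alpha_r'\in\{0,1\}$ indicate whether a swap fixes $j_r$ and $s_r$, respectively. If the selectors and copies have their nominal offsets, the residual is
\begin{equation}\label{eq:clause}
\Big(1-\sum_{r=1}^4\alpha_r'\Big)u_0+\sum_{r=1}^4(\alpha_r\beta_{j_r}-\alpha_r')u_r .
\end{equation}

We have $\max(N,4k)\le n=O(\kappa^2N^2)$. In particular $\Lambda\ge100^k$, and $\Lambda$ exceeds any fixed polynomial in $k$. By repeating last entries, which affects no distance, we can give all tests complexity $2k+1$. We ignore these repetitions in the analysis.

\subsection{Analysis}

\begin{lemma}\label{lem:yes}
If the graph has a $\kappa$-clique, then $\OPT\le2^{-n}$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_\kappa$ be a clique. Choose the offsets of the variables so that $t_i=\Lambda^{-3v_i}$ and $t_i'=\Lambda^{-3(N+1-v_i)}$. Then $t_it_i'=\delta$. In the notation of (C), set
\[
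\gamma_a=g+t_i,\qquad\gamma_{a_{(r)}}=g\,g_{a_{(r)}}/\gamma_a,\qquad\beta_{a_{(r)}}=-\xi_r/100 .
\]
All other parameters are nominal. Every parameter is within $2\Lambda^{-3}$ of its nominal value, and all expressions in~\eqref{eq:product} vanish.

For a test $T(h,c)$ and a swap $\sigma$, let curve $\sigma(j)$ advance at the two steps of block $j$, with the height of that block as its weight. The resulting series has distance at most
\[
|\text{residual}|+\sum_jh_j|\gamma_j-g_j|+O(k^2\Lambda^{-3})
\]
from the test. With the identity swap this is $O(k^2/\Lambda)$ for $T(0,0)$ and for the tests in (B). The same construction gives this bound for $T^\uparrow$, since $100^k\le\Lambda$.

For a test in (D) we have $(v,v')\ne(v_i,v_{i'})$. If $v_i>v$, then $\omega_1t_i\le1/\Lambda$. If $v_i<v$, then $\omega_2t_i'\le1/\Lambda$. The same holds for $i'$, so $\omega_r|\beta_{j_r}-1|\le1/\Lambda$ for some $r\in[4]$. Choose the swap with $\alpha_r=\alpha_r'=1$ and all other indicators zero. Then~\eqref{eq:clause} has absolute value at most $257/\Lambda$, and all roles in the support of $h$ have their nominal gains.

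For a test $T_{a,a'}(h,c)$ in (C), let $a$ advance at steps $1,2$ with weight $100W$, and let $a'$ advance at steps $2,3$ with weight $100W\gamma_a+\mu$. Treat the blocks as before. The residual is zero and the first two increments are exact. Since $\gamma_a\gamma_{a'}=g_ag_{a'}$, the third increment is off by $\mu|\gamma_{a'}-g_{a'}|$. So the distance is $O(k^2\Lambda^{-3})$.

The total cost is $O(nk^2/\Lambda)\le2^{-n}$.
\end{proof}

For the converse we need to know that arbitrary base curves can approximate the tests only in the intended way. This is the content of the next lemma, which is proved in Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:rigid}
Suppose that every test has distance at most $1$ from $\spann(B)$. Then the curves can be scaled and numbered so that $b_j$ has offset $\beta_j$ and gain $\gamma_j$, and the following statements hold.
\begin{enumerate}
\item For all $j$, we have $|\gamma_j-g_j|\le1/\mu$ and $|\beta_j-o_j|=O(k^2/\Lambda^2)$.
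\item For selectors and copies, $|\beta_j-o_j|=O(k^2/W)$.
\item Every test in (C) and (D) has residual $O(k^2)$ in absolute value under some swap.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:no}
If the graph has no $\kappa$-clique, then $\OPT\ge1$.
\end{lemma}
\begin{proof}
Suppose that $\cost(P,B)\le1$, and apply Lemma~\ref{lem:rigid}. We construct a clique.

Consider the tests in (C) for some $i$. At the nominal parameters the expressions in~\eqref{eq:product} equal $0$ or $\delta$. Multipliers have $|o_j|\le1/100$, so by statement~1 the expressions have absolute value at most $1/10$ at the actual parameters. Swapping the variable in the support of $h$ would change the residual by at least $W/2$. The swap in statement~3 therefore fixes that variable, and all six expressions are $O(\eta)$, where $\eta=k^2/W$.

The two expressions for $r=0$ give $(1-\gamma_a\gamma_{a_{(0)}})\beta_a=O(\eta)$. All gains exceed $1.9$, so $\beta_a=O(\eta)$. For every $r$ we now get $100\beta_{a_{(r)}}=-\xi_r+O(\eta)$, and then $\zeta_r=\gamma_a\xi_r+O(\eta)$. For $r=1$ this says that $\gamma_a=g+t_i+O(\eta)$. Since $\delta=\Lambda/W$, the case $r=2$ yields
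\[
t_it_i'=\delta+O(\eta)\ge\delta/2 .
\]
By statement~1 we have $|t_i|,|t_i'|\le\Lambda^{-3/2}/2$, and so $|t_i|\ge\Lambda^{-3N-3/2}$. Choose $v_i\in[N]$ with $\Lambda^{-3v_i-3/2}\le|t_i|\le\Lambda^{-3v_i+3/2}$. Then
\begin{equation}\label{eq:decode}
\Lambda^{3v_i+2}|t_i|\ge\sqrt\Lambda
\qquad\text{and}\qquad
\Lambda^{3(N+1-v_i)+2}|t_i'|\ge\sqrt\Lambda/2 .
\end{equation}

Suppose that $v_i$ and $v_{i'}$ are nonadjacent for some $i<i'$, and consider the corresponding grid of tests in (D). The entries of their vectors $h$ are at most $W$. By statements~2 and~3, at every grid point the linear form~\eqref{eq:clause} is $O(k^2)$ for one of the $256$ choices of $(\alpha,\alpha')$.

Fix one choice. If $\sum_r\alpha_r'\ne1$, a grid step in $u_0$ changes the form by at least $\Lambda$. Otherwise, let $r$ be the index with $\alpha_r'=1$. The coefficient of $u_r$ is $-1$ or $\beta_{j_r}-1$, so by~\eqref{eq:decode} a grid step in $u_r$ changes the form by at least $\sqrt\Lambda/2$. In both cases there is a direction such that the form is $O(k^2)$ on at most one point of each grid line in this direction. Each choice thus covers at most a $1/257$ fraction of the grid, which is a contradiction. Hence $v_1,\dots,v_\kappa$ is a clique.
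\end{proof}

\begin{theorem}\label{thm:hard}
Given a graph on $N$ vertices and $2\le\kappa\le N$, one can construct in polynomial time a rational instance with $l=3$, $k=8\kappa+8$, $m=2k+1$ and $n=O(\kappa^2N^2)$ such that $\OPT\le2^{-n}$ if the graph has a $\kappa$-clique, and $\OPT\ge1$ otherwise.
\end{theorem}
\begin{proof}
Add isolated vertices if $N$ is small, and use Lemmas~\ref{lem:yes} and~\ref{lem:no}. All entries are multiples of $1/(100k^2)$ and have $O(Nn)$ bits.
\end{proof}

\begin{corollary}\label{cor:hard}
Consider integer inputs, $l=3$, and any approximation factor below $2^n$. Let $\psi$ be a computable function. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no approximation algorithm runs in time $\psi(k)(nm\log U)^{O(1)}$. Under the Exponential Time Hypothesis, none runs in time $\psi(k)(nm\log U)^{o(k)}$.
\end{corollary}
\begin{proof}
Multiplying the instance of Theorem~\ref{thm:hard} by $100k^2$ makes it integral and scales all costs by this factor. The graph has a $\kappa$-clique exactly if the algorithm reports $\OPT=0$ or returns a solution of cost below $100k^2$. As $m=2k+1$, this cost can be computed by solving, for each test, a number of linear programs that depends only on $k$. Finally, Clique is W[1]-hard, and under the Exponential Time Hypothesis it has no $\psi(\kappa)N^{o(\kappa)}$-time algorithm~\cite{CHKX06}.
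\end{proof}

The reduction also applies to the real RAM. A constant-factor approximation in $O((nm)^c)$ steps for every fixed $k$, with $c\ge1$ independent of $k$, would detect cliques of every fixed size in $O(N^{2c})$ steps in that model.

\begin{thebibliography}{99}\small
\bibitem{BPR96} S.~Basu, R.~Pollack, M.-F.~Roy. On the combinatorial and algebraic complexity of quantifier elimination. \emph{J. ACM} 43(6), 1996.
\bibitem{Cha10} T.~M.~Chan. A (slightly) faster algorithm for Klee's measure problem. \emph{Comput. Geom.} 43(3), 2010.
\bibitem{CM96} B.~Chazelle, J.~Matou\v sek. On linear-time deterministic algorithms for optimization problems in fixed dimension. \emph{J. Algorithms} 21(3), 1996.
\bibitem{CHKX06} J.~Chen, X.~Huang, I.~A.~Kanj, G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.} 72(8), 2006.
\bibitem{Che09} K.~Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. \emph{SIAM J. Comput.} 39(3), 2009.
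\bibitem{DHPS25} A.~Driemel, J.~H\"ockendorff, I.~Psarros, C.~Sohler. A near-linear time approximation scheme for $(k,\ell)$-median clustering under discrete Fr\'echet distance. arXiv:2508.07008, 2025.
\bibitem{DHPS26} A.~Driemel, J.~H\"ockendorff, I.~Psarros, C.~Sohler. Time series decomposition using the Fr\'echet distance. arXiv:2607.04397, 2026.
\bibitem{DHPSY26} A.~Driemel, J.~H\"ockendorff, I.~Psarros, C.~Sohler, D.~Yue. Near linear time approximation schemes for clustering of partially doubling metrics. arXiv:2603.24336, 2026.
\bibitem{EV05} M.~Edwards, K.~Varadarajan. No coreset, no cry: II. \emph{FSTTCS}, 2005.
\bibitem{FW93} M.~L.~Fredman, D.~E.~Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47(3), 1993.
\bibitem{Gon85} T.~F.~Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret. Comput. Sci.} 38, 1985.
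\bibitem{HP04} S.~Har-Peled. No coreset, no cry. \emph{FSTTCS}, 2004.
\bibitem{Mat95} J.~Matou\v sek. Approximations and optimal geometric divide-and-conquer. \emph{J. Comput. Syst. Sci.} 50(2), 1995.
\bibitem{Ren92} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, Parts I--III. \emph{J. Symbolic Comput.} 13(3), 1992.
\bibitem{TWZBF22} M.~Tukan, X.~Wu, S.~Zhou, V.~Braverman, D.~Feldman. New coresets for projective clustering and applications. arXiv:2203.04370, 2022.
\bibitem{VX12} K.~Varadarajan, X.~Xiao. A near-linear algorithm for projective clustering integer points. \emph{SODA}, 2012.
\end{thebibliography}

\appendix
\section{Missing Proofs of Section~\ref{sec:hard}}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
For each test $x$, fix $y=\sum_jw_j\hat b_j\in\spann(B)$ with $d_F(x,y)\le1$. A \emph{step} is a transition between consecutive entries of $y$. Each base curve advances at exactly two steps, and we call these advances its first and second \emph{move}. The increment of $y$ at a step is the sum of the weighted increments of the moves at that step. The \emph{size} of a step or a move is the absolute value of its contribution to $y$.

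All increments of $x$ have absolute value at least $\mu>2$. So in an optimal traversal, $x$ advances only together with $y$. We call the steps of $y$ at which this happens \emph{visible}. They correspond in order to the increments of $x$ and agree with them up to $2$. In particular, every visible step contains a move. All other steps have size at most $2$, and $|x_1-y_1|\le1$.

\paragraph{Step 1: Gains.} If a test has $2k$ increments, each of the $2k$ moves is alone at a visible step. Thus both increments of each base curve are nonzero, and we can scale the curve to have an offset and a gain. The test $T(0,0)$ shows that every gain has absolute value at most $(30\mu+2)/(10\mu-2)<4$.

In $T^\uparrow$, suppose that a curve makes its first move in a block of height $u$ and its second move in a later block. Then its gain has absolute value at least $(100u-2)/(3u+2)>4$, which is impossible. So each curve occupies one block, and we number it by the role of that block. A curve that occupies a block $(u,-g_ju)$ with $u\ge10\mu$ has gain $\gamma$ with
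\begin{equation}\label{eq:gain}
|\gamma-g_j|\le8/(u-2)\le1/\mu .
\end{equation}
This proves the claim on the gains. In particular, they lie in $[1.9,3.1]$.

\paragraph{Step 2: Block sequences.} Consider a test that ends with the block sequence of $J$. Suppose that some $|J|$ curves make all their moves at the visible steps of this sequence, and that each of these moves is alone at its step. We claim that there is a swap $\sigma$ such that curve $\sigma(j)$ occupies block $j$ and
\begin{equation}\label{eq:weights}
|w_{\sigma(j)}-h_j-10\mu|\le2\qquad\text{for all }j\in J.
\end{equation}

If the second step of a block of height $u$ were a first move, the second move of the same curve would have size at least $1.9(2u-2)>3u+2$. No later step is that large, because the heights do not increase. Hence the second steps of the blocks carry the $|J|$ second moves, and the first steps carry the first moves. A first move precedes the second move of its curve, so induction from the left shows that each curve occupies one block.

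By~\eqref{eq:gain}, the nominal gain of the curve in block $j$ is within $2/\mu<1/k$ of $g_j$. That curve is therefore $j$ or its twin. Its weight is the increment of $y$ at the first step of the block, which gives~\eqref{eq:weights}.

\paragraph{Step 3: Offsets.} Step~2 applies to every test $T(h,c)$. Let $\beta_{\max}=\max_j|\beta_j|$. Since $y_1=\sum_jw_j\beta_j$ and $|x_1-y_1|\le1$, we obtain a swap with
\begin{equation}\label{eq:res}
\Big|\sum_jh_j\beta_{\sigma(j)}-c\Big|=O\big(k^2(1+\beta_{\max})\big).
\end{equation}
Let $\theta=k^2(1+\beta_{\max})/\Lambda^2$, and consider the tests in (B) with factor $\Lambda^2$. If $j$ has no twin, the test for $e_j$ gives $\beta_j=o_j+O(\theta)$. For twins $j,j^\circ$, it shows that one of the two offsets is $o_j+O(\theta)$. We exchange the two names if necessary, so that this offset is $\beta_j$. The test for $e_j+e_{j^\circ}$ then gives $\beta_{j^\circ}=o_{j^\circ}+O(\theta)$. Thus $\beta_{\max}\le1+O(\theta)$, which implies $\beta_{\max}\le2$. This proves statement~1, and~\eqref{eq:res} proves statement~3 for the tests in (D).

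The test $T(We_j,Wo_j)$ gives $\beta_{\sigma(j)}=o_j+O(k^2/W)$. The nominal offsets of twins differ by $1$, so $\sigma(j)=j$. This proves statement~2.

\paragraph{Step 4: The moves in a product test.} A test $T_{a,a'}(h,c)$ has $2k-1$ visible steps. Suppose that some move occurs at an invisible step. Then all $2k$ moves are alone, and this one has size at most $2$. The other move of the same curve has size less than $7$ and is alone at a visible step, which is impossible. So exactly one visible step contains two moves. They belong to two different curves. We call the other $k-2$ curves \emph{isolated}.

Up to an error of $2$, the first three visible steps have sizes $100W$, $\mu$ and at least $400W$, and the remaining ones have sizes between $10\mu$ and $10W$. None of the first three is followed by a step that is between $1.9$ and $3.1$ times as large. So no isolated curve makes its first move there, and the isolated curves fill the block sequence. By Step~2 they are the curves of $J$, and~\eqref{eq:weights} holds. The curves $a$ and $a'$ therefore move only at the first three visible steps, and they cover all three.

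Suppose that one of them moves at steps $1$ and $3$. The other one is then alone at step $2$, so both of its moves have size at most $4\mu$. The gain of the former curve would be at least $(400W-5\mu)/(100W+5\mu)>3.1$. Hence $\{a,a'\}=\{j,j'\}$, where $j$ moves at steps $1,2$ and $j'$ moves at steps $2,3$. These three steps give
\begin{equation}\label{eq:path}
|w_j-100W|\le2,\qquad|w_{j'}-100W\gamma_j-\mu|\le9,\qquad|\gamma_{j'}w_{j'}-(100Wg_a+\mu)g_{a'}|\le2 .
\end{equation}

\paragraph{Step 5: The order of the multipliers.} Let $E=100W(\gamma_a\gamma_{a'}-g_ag_{a'})$ and $E_0=\mu(g_{a'}-g_a)$. Note that $|E_0|\ge100$. From~\eqref{eq:path} and $\mu|\gamma_{j'}-g_{j'}|\le1$ we get
\[
|E-\mu(g_{a'}-g_{j'})|\le31 .
\]
So $E$ is within $31$ of $0$ if $(j,j')=(a,a')$, and within $31$ of $E_0$ otherwise. The instance also contains a test with $a$ and $a'$ interchanged. By the same argument, it shows that $E$ is within $31$ of $0$ or of $-E_0$. Thus $E$ is not within $31$ of $E_0$, and $(j,j')=(a,a')$.

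Finally, substitute~\eqref{eq:weights} and~\eqref{eq:path} into $y_1=\sum_jw_j\beta_j$. Since $|x_1-y_1|\le1$ and $\beta_{\max}\le2$, we obtain
\[
\Big|100W(\beta_a+\gamma_a\beta_{a'})+\sum_jh_j\beta_{\sigma(j)}-c\Big|=O(k^2).
\]
This is statement~3 for the tests in (C).
\end{proof}

\end{document}
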